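\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Second post-Newtonian dynamics of compact bodies in Einstein-aether theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conservative motion of compact bodies in Einstein-aether theory is derived at second post-Newtonian (2PN) order, one order beyond the known equations of motion. The four coupling constants, the masses, the sensitivities and the direction of motion relative to the aether are all left free. A Hamiltonian is obtained for any number of nonspinning bodies and is evaluated in closed form for two. It contains the known 1PN dynamics, the known 2PN metric of a static mass and the 2PN Hamiltonian of general relativity as limits. As an application, we give the 2PN periastron advance and binding energy of a binary with zero total momentum. If tensor waves travel at the speed of light and the sensitivities vanish, the whole 2PN motion is fixed by the two preferred-frame parameters $\alpha_1$ and $\alpha_2$.
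\end{abstract}

\maketitle

\section{Introduction}

General relativity (GR) has no preferred frame, and orbital motion provides some of the sharpest tests of this property. A standard alternative is Einstein-aether theory (ae-theory), in which gravity involves a unit timelike vector $K^\mu$ as well as the metric \cite{JM2001}.

At first post-Newtonian (1PN) order the theory is well understood. Its weak field differs from that of GR through the parameters $\alpha_1$ and $\alpha_2$ \cite{FJ2006}. Foster described strongly self-gravitating bodies by sensitivities and found their 1PN equations of motion \cite{Foster2007}, which were developed further in \cite{Yagi2014,Will2018,Pitt2026}. Sensitivities have been computed for neutron stars \cite{Yagi2014,Gupta2021} and recently for black holes \cite{Kidnew2026}. Current pulsar-timing tests use the 1PN conservative dynamics \cite{Vaglio2026}.

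Less is known at second post-Newtonian (2PN) order. Xie and Huang \cite{XH2008} reduced the 2PN field equations to Poisson equations, without sensitivities. They solved the part needed for light propagation and for a test particle around a static mass, and pointed out that 2PN periastron advances require the 2PN equations of motion. Taherasghari and Will, assuming that tensor waves travel at the speed of light, expressed the metric through 2.5PN order in terms of potentials \cite{TW2023}. They then obtained the 1PN, 1.5PN and 2.5PN terms of the equations of motion, but deferred the 2PN terms \cite{TW2025}. To our knowledge those terms have not appeared.

Here we derive the conservative 2PN dynamics, with sensitivities and with no restriction on the tensor speed. The main results are the many-body Hamiltonian (\ref{H2}) and its explicit two-body form (\ref{H})--(\ref{b4}). We eliminate the fields from the action instead of iterating the field equations, so that the shift and the aether are needed only at leading order. The tools are taken from earlier work: the Fokker action \cite{DEF1996}, the Arnowitt-Deser-Misner (ADM) gauge \cite{SJ2018}, an exponential parametrization like that of Kol and Smolkin \cite{KS2008}, dimensional regularization \cite{DJS2001}, and Foster's metric redefinition \cite{Foster2005}.

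We use $c=1$ and signature $(-,+,+,+)$. Greek indices are spacetime indices, $i,j,k$ are spatial, and $a,b,c$ label bodies. We write $c_{14}=c_1+c_4$ and so on. An overdot is a time derivative, $\Delta$ is the flat Laplacian, and $\langle f\rangle\equiv(4\pi)^{-1}\int f\,\dd^3x$. The distant aether is at rest in our coordinates.

\section{Action}

The action is
\begin{align}
S={}&\frac{1}{16\pi G}\int\Big[R-c_1K^{\mu;\nu}K_{\mu;\nu}-c_2\theta^2-c_3K^{\mu;\nu}K_{\nu;\mu}+c_4a^\mu a_\mu\Big]\sqrt{-g}\,\dd^4x\nonumber\\
&-\sum_a\int m_a(\gamma_a)\,\dd\tau_a ,\label{action}
\end{align}
where $K^\mu K_\mu=-1$, $\theta=K^\mu{}_{;\mu}$, $a_\mu=K^\nu K_{\mu;\nu}$, and $\gamma_a$ is the Lorentz factor of body $a$ relative to the aether. The second line is the point-particle model of \cite{Foster2007}, with sensitivities defined by
\begin{equation}
m_a(\gamma)=m_a\Big[1+\sigma_a(1-\gamma)+\tfrac12\sigma_a'(1-\gamma)^2+\tfrac16\sigma_a''(1-\gamma)^3+\cdots\Big].
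\end{equation}
Spins and couplings to field derivatives, such as tides, are outside this model. We define
\begin{equation}
\kappa=1-\tfrac12c_{14},\qquad \eta=\frac{c_{14}}{2\kappa},\qquad 1+\eta=\frac1\kappa ,
\end{equation}
and set Newton's constant $G/\kappa$ equal to one. We assume $c_{13}<1$ and $c_{14}<2$, and that $c_{123}$, $2c_1-c_1^2+c_3^2$ and $2+c_{13}+3c_2$ are nonzero. The PN expansion is formal and is taken at fixed couplings.

In the local aether frame a body has Lagrangian $-m(\gamma)/\gamma$. Its Legendre transform gives the energy as a function of the momentum $P$,
\begin{equation}
\mathcal E(P^2)=m\Big[1+\frac{\beta P^2}{2m^2}-\frac{\beta'P^4}{8m^4}+\frac{\beta''P^6}{16m^6}+\cdots\Big],\label{disp}
\end{equation}
where
\begin{equation}
\beta=\frac{1}{1+\sigma},\qquad \beta'=\beta^4(1+\sigma-\sigma'),\qquad
\beta''=\frac{2\beta'^2}{\beta}-\beta^6\Big(1+\sigma-2\sigma'+\tfrac13\sigma''\Big).
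\end{equation}
We also use $s=1-\beta=\sigma/(1+\sigma)$. For vanishing sensitivities $\beta=\beta'=\beta''=1$.

It is enough to treat $c_{13}=0$. Put $\zeta=(1-c_{13})^{-1}$ and
\begin{equation}
\tilde g_{\mu\nu}=g_{\mu\nu}+(1-\zeta)K_\mu K_\nu,\qquad \tilde K^\mu=\zeta^{-1/2}K^\mu .
\end{equation}
By \cite{Foster2005}, the field action keeps its form, with $\tilde G=\zeta^{1/2}G$ and
\begin{equation}
\tilde c_{13}=0,\qquad \tilde c_{14}=c_{14},\qquad \tilde c_2=\zeta c_{123},\qquad \tilde c_1=\tfrac12(2c_1-c_1^2+c_3^2).\label{map1}
\end{equation}
The momentum orthogonal to the aether is unchanged, while $\tilde{\mathcal E}=\zeta^{-1/2}\mathcal E$. Thus (\ref{disp}) also keeps its form, with $\tilde m=\zeta^{-1/2}m$. Since $\tilde G\tilde m=Gm$ and $\tilde t=\zeta^{1/2}t$, the Hamiltonian for general $c_{13}$ follows from the one for $c_{13}=0$ by inserting the couplings (\ref{map1}), keeping the masses, and substituting
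\begin{equation}
\bm q_a\to\zeta^{1/2}\bm q_a,\qquad (\beta_a,\beta_a',\beta_a'')\to(\beta_a/\zeta,\ \beta_a'/\zeta^2,\ \beta_a''/\zeta^3).\label{map2}
\end{equation}
Here $\bm q_a=\bm p_a/m_a$ is the momentum per unit mass, and $s_a=1-\beta_a$ changes accordingly.

From now on $c_{13}=0$, unless stated otherwise. The aether terms in (\ref{action}) are then $-\frac12c_1F_{\mu\nu}F^{\mu\nu}-c_2\theta^2+c_4a^2$, where $F_{\mu\nu}=K_{\nu,\mu}-K_{\mu,\nu}$.

\section{PN expansion of the metric and vector field}

We write
\begin{gather}
\dd s^2=-\e^{-2\phi}\dd t^2+\gamma_{ij}(\dd x^i+N^i\dd t)(\dd x^j+N^j\dd t),\nonumber\\
\gamma_{ij}=\e^{2\phi}\hat\gamma_{ij},\qquad \hat\gamma_{ij}=\delta_{ij}+\hat h_{ij},\qquad K_\mu=Wn_\mu+w_\mu .
\end{gather}
Here $n_\mu$ is the unit normal to the slices, $w_\mu$ is tangent to them, and $W=(1+\gamma^{ij}w_iw_j)^{1/2}$. With $\epsilon$ a typical velocity, the orders are
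\begin{equation}
\bm q_a,\ \partial_t\sim\epsilon,\qquad m_a,\ \phi\sim\epsilon^2,\qquad N^i,\ w_i\sim\epsilon^3,\qquad \hat h_{ij}\sim\epsilon^4 ,
\end{equation}
as the solutions below confirm. The Newtonian, 1PN and 2PN terms of the Lagrangian have orders $\epsilon^4$, $\epsilon^6$ and $\epsilon^8$. We drop terms of order $\epsilon^{10}$. Bold vectors have components $N^i$, $w_i$, $p_i$ and are contracted with $\delta_{ij}$.

Let $k_{ij}$ be the extrinsic curvature and $k$ its trace. Up to a divergence,
\begin{equation}
\sqrt{-g}R=\sqrt{-g}\,(k_{ij}k^{ij}-k^2)+\sqrt{\hat\gamma}\,(\hat R-2\hat\gamma^{ij}\phi_{,i}\phi_{,j}).
\end{equation}
For the aether, define
\begin{equation}
E_i\equiv n^\nu F_{\nu i}=-W\phi_{,i}+W_{,i}+\e^{\phi}\big[\dot w_i-N^jF_{ji}-(N^jw_j)_{,i}\big].
\end{equation}
The identity $a_\mu=K^\nu F_{\nu\mu}$ gives, with indices raised by $\gamma^{ij}$,
\begin{equation}
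F_{\mu\nu}F^{\mu\nu}=F_{ij}F^{ij}-2E_iE^i,\qquad
a^2=(WE_i+w^jF_{ji})(WE^i+w_lF^{li})-(w^iE_i)^2 .
\end{equation}
With $D=\nabla\cdot\bm w$ and $\bm B=\nabla\times\bm w$, we have to the required order
\begin{align}
\sqrt{-g}\,E_iE^i={}&\sqrt{\hat\gamma}\hat\gamma^{ij}\phi_{,i}\phi_{,j}-2\dot{\bm w}\cdot\nabla\e^{\phi}+\dot{\bm w}^2
+\nabla\phi\cdot\nabla(2\bm N\cdot\bm w-\bm w^2)+2\phi_{,i}N^jF_{ji},\nonumber\\
\sqrt{-g}\,(a^2-E_iE^i)={}&-2\phi_{,i}w_jF_{ji},\qquad \sqrt{-g}\,F_{ij}F^{ij}=2\e^{-2\phi}\bm B^2,\nonumber\\
\theta={}&k+\e^{-2\phi}D+O(\epsilon^7).
\end{align}

A body at $\bm y_a$ contributes $\bm p_a\cdot\dot{\bm y}_a-H_a$ to the Lagrangian, where $H_a=\e^{-\phi}\mathcal E_n-N^ip_i$ and $\mathcal E_n=-n^\mu p_\mu$. Its mass shell is
\begin{equation}
\mathcal E(P^2)=W\mathcal E_n-w^ip_i,\qquad P^2=p^2-\mathcal E_n^2+\mathcal E^2,\qquad p^2=\gamma^{ij}p_ip_j .
\end{equation}
One iteration gives $P^2=p^2-2\mathcal E w^ip_i+m^2\bm w^2$, and hence
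\begin{equation}
\mathcal E_n=\mathcal E(p^2)+\Big(1-\frac{\dd\mathcal E^2}{\dd p^2}\Big)w^ip_i-\tfrac12sm\bm w^2 .
\end{equation}
With $\rho^T=\frac12(\beta'-\beta^2)$, it follows that
\begin{align}
H_a=m_a\Big[&\e^{-\phi}+\tfrac12\beta(\e^{-3\phi}q^2-\hat h_{ij}q_iq_j)-\tfrac18\beta'\e^{-5\phi}q^4+\tfrac1{16}\beta''q^6\nonumber\\
&+(s\e^{-3\phi}+\rho^Tq^2)\,\bm w\cdot\bm q-\tfrac12s\bm w^2-\bm N\cdot\bm q\Big]_a .\label{Ha}
\end{align}
The subscript $a$ means that the parameters are those of body $a$ and that the fields are evaluated at $\bm y_a$.

\section{Gauge condition}

We treat $k_{ij}$ as an independent field and impose its definition with a multiplier $\Pi^{ij}$. The gauge is
\begin{equation}
\gamma_{ij}\Pi^{ij}=0,\qquad \hat h_{ij}=2\chi\delta_{ij}+h_{ij},\qquad h_{ii}=h_{ij,j}=0 .\label{gauge}
\end{equation}
At leading order the trace of $\Pi^{ij}$ is proportional to $\frac23k+c_2\theta$. A shift of $t$ changes it by a multiple of the Laplacian of that shift. Like the spatial conditions, it therefore fixes the gauge function through an elliptic equation, order by order. The conditions may then be imposed in the action, since the omitted field equations follow from the Noether identities.

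In this gauge the multiplier constrains only the traceless part of $k_{ij}$. That part contributes $\e^{4\phi}(\Sigma_{ij}-\frac12\dot h_{ij})^2$, where
\begin{equation}
\Sigma_{ij}=\tfrac12(N^i{}_{,j}+N^j{}_{,i})-\tfrac13\delta_{ij}\nabla\cdot\bm N .
\end{equation}
The terms containing $\dot h_{ij}$ integrate to zero at order $\epsilon^8$. The trace $k$ appears only in $-\frac23k^2-c_2(k+\e^{-2\phi}D)^2$, whose stationary value is
\begin{equation}
-c_L\e^{-4\phi}D^2,\qquad c_L\equiv\frac{2c_2}{2+3c_2}.
\end{equation}
After integration by parts, the complete Lagrangian through 2PN order is
\begin{align}
L={}&\sum_a(\bm p_a\cdot\dot{\bm y}_a-H_a)-\tfrac12\big\langle\sqrt{\hat\gamma}\hat\gamma^{ij}\phi_{,i}\phi_{,j}\big\rangle
+\frac1{4\kappa}\Big\langle2(\nabla\chi)^2-\tfrac14h_{ij,k}h_{ij,k}\Big\rangle\nonumber\\
&+\frac1{4\kappa}\Big\langle\e^{4\phi}\Sigma_{ij}\Sigma_{ij}-\e^{-2\phi}(c_LD^2+c_1\bm B^2)+2\phi_{,i}(c_{14}N^j-c_4w_j)F_{ji}\Big\rangle\nonumber\\
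&+\frac\eta2\Big\langle-2D\,\partial_t\e^{\phi}+\dot{\bm w}^2+\nabla\phi\cdot\nabla(2\bm N\cdot\bm w-\bm w^2)\Big\rangle .\label{L}
\end{align}

\section{Second order post-Newtonian approximation}

We now substitute the time-symmetric solution for the fields into (\ref{L}). This gives an action for the conservative motion of the bodies. Because the action is stationary with respect to the fields, errors in them enter only quadratically. The $O(\epsilon^5)$ parts of $\bm N$ and $\bm w$, and the $O(\epsilon^6)$ parts of $\phi$ and $\hat h_{ij}$, are therefore not needed.

Point sources are treated by dimensional regularization, in which the self-field of a body vanishes at its own position. No pole occurs (see the Appendix), so we can use three-dimensional coefficients throughout.

\subsection{Newtonian limit}

Let $r_a=|\bm x-\bm y_a|$, $u_a=1/r_a$, $\bm n_a=(\bm x-\bm y_a)/r_a$ and $\delta_a=\delta^3(\bm x-\bm y_a)$. At order $\epsilon^4$,
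\begin{equation}
\phi=U\equiv\sum_am_au_a,\qquad H_0=\tfrac12\sum_am_a\big[\beta q^2-U\big]_a .
\end{equation}
We put $\phi=U+\varphi$ with $\varphi=O(\epsilon^4)$. The terms linear in $\varphi$ cancel at order $\epsilon^6$.

\subsection{First order post-Newtonian approximation}

Split $\bm w=\bm w^T+\bm w^L$ into transverse and longitudinal parts, with $\bm w^L=\nabla\xi$. At order $\epsilon^6$, the last line of (\ref{L}) is
\begin{equation}
-\eta\langle\dot U\Delta\xi\rangle=\eta\sum_am_a\dot{\bm y}_a\cdot\bm w^L(\bm y_a).
\end{equation}
This term is absorbed by taking $\bm p_a+\eta m_a\bm w^L(\bm y_a)$ as the new momentum, which we again call $\bm p_a$. Accordingly, we substitute
\begin{equation}
\bm q_a\to\bm q_a-\eta\bm w^L(\bm y_a)\label{shift}
\end{equation}
in (\ref{Ha}). The leading coupling to the aether becomes $\bm p\cdot(s\bm w^T+\ell\bm w^L)$, where
\begin{equation}
\ell=s-\eta\beta=(s-\tfrac12c_{14})/\kappa .
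\end{equation}

The transverse and longitudinal parts of $\bm p_au_a$ are
\begin{equation}
\bm T_a=\frac{\bm p_a+(\bm n_a\cdot\bm p_a)\bm n_a}{2r_a},\qquad
\bm L_a=\frac{\bm p_a-(\bm n_a\cdot\bm p_a)\bm n_a}{2r_a}=\nabla\xi_a,\qquad \xi_a=\tfrac12\bm n_a\cdot\bm p_a .
\end{equation}
Under the integral, $\Sigma_{ij}\Sigma_{ij}=\frac12(\partial\bm N^T)^2+\frac23(\partial\bm N^L)^2$. Varying $\bm N$ and $\bm w$ therefore gives
\begin{gather}
\bm N=-\kappa\sum_a(4\bm T_a+3\bm L_a),\qquad \bm w^T=-\sum_ax_a\bm T_a,\qquad \xi=-\sum_az_a\xi_a,\label{vec}\\
x_a\equiv\frac{2\kappa s_a}{c_1},\qquad z_a\equiv\frac{2\kappa\ell_a}{c_L}.\nonumber
\end{gather}
The stationary value of a quadratic form with a source is half the source term, so
\begin{equation}
H_1=\sum_am_a\Big[-\tfrac18\beta'q^4-\tfrac32\beta Uq^2+\tfrac12U^2+\tfrac12\bm q\cdot(s\bm w^T+\ell\bm w^L-\bm N)\Big]_a .\label{H1}
\end{equation}

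\subsection{Second order post-Newtonian approximation}

We collect the terms of order $\epsilon^8$ in $-L$.

\subsubsection{Terms on the worldlines}

The substitution (\ref{shift}) adds
\begin{equation}
\eta\sum_am_a\Big[\big(3\beta U\bm q+\tfrac12\beta'q^2\bm q+\tfrac12\eta\beta\bm w^L-s\bm w+\bm N\big)\cdot\bm w^L\Big]_a
\end{equation}
to the direct expansion of (\ref{Ha}). By $\Delta U=-4\pi\sum m_a\delta_a$, the last term of (\ref{L}) adds $\eta\sum m_a[\frac12\bm w^2-\bm N\cdot\bm w]_a$. Together with the terms already in (\ref{Ha}), these give
\begin{align}
\mathcal V={}&q^2\bm q\cdot(\rho^T\bm w^T+\rho^L\bm w^L)-3U\bm q\cdot(s\bm w^T+\ell\bm w^L)\nonumber\\
&+\tfrac12(\eta-s)(\bm w^T)^2-\ell\,\bm w^T\cdot\bm w^L-\frac{\ell}{2\kappa}(\bm w^L)^2-\eta\bm N\cdot\bm w^T\label{V}
\end{align}
per unit mass, where $\rho^L=\rho^T+\frac12\eta\beta'$.

\subsubsection{$\varphi$}

Define $\mu_a=[\frac32\beta q^2-U]_a$. After an integration by parts in time, the terms containing $\varphi$ are
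\begin{equation}
\tfrac12\langle(\nabla\varphi)^2\rangle-\sum_am_a\mu_a\varphi(\bm y_a)-\eta\langle\varphi\dot D\rangle .
\end{equation}
They are stationary at $\varphi=\sum m_a\mu_au_a-\eta\dot\xi$. With $r_{ab}=|\bm y_a-\bm y_b|$, their value is
\begin{equation}
-\sum_{a<b}\frac{m_am_b\mu_a\mu_b}{r_{ab}}+\eta\sum_am_a\mu_a\dot\xi(\bm y_a)-\tfrac12\eta^2\langle(\dot{\bm w}^L)^2\rangle .
\end{equation}

\subsubsection{$\chi$ and $h_{ij}$}

These fields couple through $-\frac12\int\hat h_{ij}S_{ij}\,\dd^3x$, where
\begin{equation}
S_{ij}=\sum_am_a\beta_aq_{ai}q_{aj}\delta_a+\frac1{4\pi}\Big[U_{,i}U_{,j}-\tfrac12\delta_{ij}(\nabla U)^2\Big].
\end{equation}
The equation for $\chi$ is $\Delta\chi=4\pi\kappa S_{ii}$. Using $(\nabla U)^2=\frac12\Delta U^2-U\Delta U$, we find
\begin{equation}
\chi=-\kappa\Big(\sum_am_a\lambda_au_a+\tfrac14U^2\Big),\qquad \lambda_a\equiv\big[\beta q^2-\tfrac12U\big]_a .\label{chi}
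\end{equation}
Since $\langle U^2(\nabla U)^2\rangle=\frac13\sum m_aU^3(\bm y_a)$, its contribution is
\begin{equation}
\frac{\langle(\nabla\chi)^2\rangle}{2\kappa}=\kappa\sum_{a<b}\frac{m_am_b\lambda_a\lambda_b}{r_{ab}}+\kappa\sum_am_a\Big[\tfrac14\lambda U^2+\tfrac1{24}U^3\Big]_a .
\end{equation}
The transverse-traceless (TT) field obeys $\Delta h_{ij}=-16\pi\kappa S^{TT}_{ij}$ and contributes
\begin{equation}
H_{TT}=4\pi\kappa\int S_{ij}^{TT}\Delta^{-1}S_{ij}^{TT}\,\dd^3x .\label{HTT}
\end{equation}

\subsubsection{The Hamiltonian}

The remaining terms of (\ref{L}) are evaluated directly on $U$ and (\ref{vec}). The sum is
\begin{align}
H_2={}&\sum_am_a\Big[\tfrac1{16}\beta''q^6+\tfrac58\beta'Uq^4+\tfrac{9+\kappa}{4}\beta U^2q^2-\tfrac{2+\kappa}{12}U^3+\mathcal V+\eta\mu\dot\xi\Big]_a\nonumber\\
&+\sum_{a<b}\frac{m_am_b}{r_{ab}}(\kappa\lambda_a\lambda_b-\mu_a\mu_b)+H_{TT}-\frac1\kappa\langle U\Sigma_{ij}\Sigma_{ij}\rangle\nonumber\\
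&-\frac1{2\kappa}\langle U(c_LD^2+c_1\bm B^2)\rangle+\frac1{2\kappa}\langle U_{,i}(c_4w_j-c_{14}N^j)F_{ji}\rangle\nonumber\\
&+\eta\langle U\dot UD\rangle-\frac\eta2\Big\langle(\dot{\bm w}^T)^2+\frac1\kappa(\dot{\bm w}^L)^2\Big\rangle .\label{H2}
\end{align}
The time derivatives are evaluated with the Newtonian equations
\begin{equation}
\dot{\bm y}_a=\beta_a\bm q_a,\qquad \dot{\bm q}_a=\nabla U(\bm y_a).\label{newt}
\end{equation}
This changes the 2PN action by terms proportional to the Newtonian equations of motion. Such terms are removed by a redefinition of $\bm y_a$ and $\bm p_a$ of relative order $\epsilon^4$, whose other effects begin at 3PN order \cite{DS1991}.

The motion of any number of bodies is thus governed by $H=\sum m_a+H_0+H_1+H_2$. Up to constant factors, $H_{TT}$ and $\langle U\Sigma_{ij}\Sigma_{ij}\rangle$ consist of integrals that already occur in GR. All the other integrals are reduced to closed form in the Appendix.

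\subsection{Two bodies}

Let $r=r_{12}$ and $\bm n=(\bm y_1-\bm y_2)/r$, and define
\begin{gather}
Y_{ab}=(\bm n\cdot\bm q_a)(\bm n\cdot\bm q_b),\qquad X_{ab}=\bm q_a\cdot\bm q_b-Y_{ab},\qquad \omega_a=c_4s_a/c_1,\nonumber\\
P_T=s_1x_2,\qquad P_L=\ell_1z_2,\qquad Q_T=\eta x_1x_2,\qquad Q_L=\eta z_1z_2/\kappa .
\end{gather}
The last four constants are symmetric in the two bodies. With the integrals of the Appendix, the Hamiltonian is
\begin{align}
H={}&m_1\Big(1+\tfrac12\beta_1q_1^2-\tfrac18\beta_1'q_1^4+\tfrac1{16}\beta_1''q_1^6\Big)+\frac{m_1m_2}{r}\Big(-\tfrac12+\mathcal A_1+\mathcal A_2\Big)\nonumber\\
&+\frac{m_1^2m_2}{r^2}\Big(\tfrac12+\mathcal B\Big)+\frac{m_1^2m_2}{r^3}\,\mathcal C+(1\leftrightarrow2),\label{H}
\end{align}
where the exchange applies to every term. The 1PN coefficient is
\begin{equation}
\mathcal A_1=-\tfrac32\beta_1q_1^2+\tfrac14(7\kappa-P_T-P_L)X_{12}+\tfrac12(4\kappa-P_T)Y_{12}.
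\end{equation}
The 2PN coefficients are
\begin{align}
\mathcal A_2={}&\tfrac58\beta_1'q_1^4-\tfrac12q_1^2\big[\rho_1^Tx_2(X_{12}+2Y_{12})+\rho_1^Lz_2X_{12}\big]\nonumber\\
&+\tfrac1{16}\beta_1\beta_2\Big[(8\kappa-18)q_1^2q_2^2+12\eta z_1X_{11}q_2^2-\kappa\mathcal W\nonumber\\
&\qquad-Q_T(2X_{12}^2+4X_{12}Y_{12}-X_{11}X_{22})-Q_L(2X_{12}^2+X_{11}X_{22})\Big],\\
\mathcal W={}&X_{11}X_{22}+2X_{12}^2-4X_{11}Y_{22}-4X_{22}Y_{11}+16X_{12}Y_{12}+8Y_{12}^2,\\
\mathcal C={}&-\tfrac1{12}(2+\kappa)m_1-\tfrac18(4+\kappa-4\eta z_1+Q_T+Q_L)m_2,\\
\mathcal B={}&b_0q_2^2+b_1X_{11}+b_2Y_{11}+b_3X_{12}+b_4Y_{12},
\end{align}
with $b_0=\frac14(9+\kappa)\beta_2$ and
\begin{align}
b_1={}&\tfrac92\kappa+\tfrac18\beta_1\big[12-10\kappa-6\eta(z_1+z_2)+Q_L-Q_T\big]+\tfrac14(s_1x_1+\ell_1z_1)\nonumber\\
&+\tfrac18(\eta-s_2)x_1^2-\tfrac18\ell_2z_1(2x_1+z_1/\kappa)+\tfrac18\omega_1(x_1-z_1)-\tfrac{15}{16}c_{14}x_1,\\
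b_2={}&\tfrac94\kappa+\tfrac14\beta_1\big[6+4\kappa-3\eta z_2+Q_L+Q_T\big]+\tfrac12s_1x_1\nonumber\\
&+\tfrac12(\eta-s_2)x_1^2-\tfrac14\omega_1(3x_1+z_1)-\tfrac18c_{14}x_1,\\
b_3={}&-\tfrac{27}4\kappa+\tfrac32P_T+\tfrac12P_L+\tfrac12\eta(\beta_1z_2+\beta_2z_1)+\tfrac14\omega_1z_2-\tfrac38c_{14}x_1,\\
b_4={}&-\tfrac{33}4\kappa+\tfrac34P_T+P_L+\tfrac14Q_T-\tfrac12\eta(\beta_1z_2+\beta_2z_1)\nonumber\\
&-\tfrac14\omega_1z_2-\tfrac12\omega_2z_1-\tfrac98c_{14}x_1+\tfrac74c_{14}x_2 .\label{b4}
\end{align}
The total momentum is unrestricted, so these formulas include all preferred-frame effects at this order.

Khronometric gravity is the limit $c_1\to\infty$ at fixed $c_{14}$ and $c_2$ \cite{Jacobson2014}. Its 2PN Hamiltonian follows by setting $x_a=P_T=Q_T=0$ and $\omega_a=-s_a$.

\subsection{Verification}

\emph{General relativity.} For $c_{14}=0$ and vanishing sensitivities, $\bm w=0$ and (\ref{gauge}) is the ADM gauge. We find
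\begin{equation}
\mathcal B=\tfrac{19}4q_1^2+\tfrac52q_2^2-\tfrac{27}4\bm q_1\cdot\bm q_2-\tfrac32Y_{12},\qquad \mathcal C=-\tfrac14m_1-\tfrac58m_2 ,
\end{equation}
and (\ref{H}) becomes the 2PN ADM Hamiltonian \cite{DS1988,SJ2018}. The coefficient $-\frac58$ is an input, as explained in the Appendix. Every other coefficient is a test.

\emph{The 1PN limit.} For vanishing sensitivities and general $c_{13}$, the rule (\ref{map2}) replaces $s_a$ by $c_{13}$. Comparison with the parametrized 1PN Hamiltonian gives
\begin{equation}
4+\tfrac12\alpha_1=\zeta(4\kappa-P_T),\qquad 7+\alpha_1-\alpha_2=\zeta(7\kappa-P_T-P_L).
\end{equation}
These yield the values of \cite{FJ2006},
\begin{equation}
\alpha_1=-\frac{8(c_3^2+c_1c_4)}{2c_1-c_1^2+c_3^2},\qquad
\alpha_2=\frac{\alpha_1}2-\frac{(2c_{13}-c_{14})(c_{13}+3c_2+c_{14})}{c_{123}(2-c_{14})}.
\end{equation}

\emph{A static mass.} For one body at rest, (\ref{chi}) gives $\chi=-\kappa U^2/4$. The energy per unit mass of a test body at rest is the lapse, which by (\ref{H}) equals $1-U+\frac12U^2-\frac1{12}(2+\kappa)U^3$. Therefore
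\begin{equation}
g_{00}=-1+2U-2U^2+\Big(\frac32-\frac{c_{14}}{12}\Big)U^3,\qquad
g_{ij}=\Big[1+2U+\Big(\frac32+\frac{c_{14}}4\Big)U^2\Big]\delta_{ij}.
\end{equation}
This is the isotropic 2PN metric of Xie and Huang \cite{XH2008}.

\emph{A boost of the aether.} The following test involves the new aether terms, with arbitrary sensitivities. Add a constant vector $\bm w_0$ to $\bm w^T$, so that the distant aether moves. Using $\langle U_{,i}F_{ji}\rangle=-\sum m_aw^T_j(\bm y_a)$, the linear change of the Hamiltonian is $\bm w_0\cdot\bm Z$, where
\begin{equation}
\bm Z=\sum_am_a\Big[s\bm q+\rho^Tq^2\bm q-3sU\bm q+\Big(\frac{c_1}{2\kappa}-s\Big)\bm w^T-\ell\bm w^L-\eta\bm N\Big]_a .
\end{equation}
Covariance requires that a boost remove this change. That is, $\bm Z$ must differ from the total momentum by a total time derivative. Equation (\ref{H1}) gives
\begin{equation}
\dot{\bm y}_a=\big[\beta\bm q-\tfrac12\beta'q^2\bm q-3\beta U\bm q+s\bm w^T+\ell\bm w^L-\bm N\big]_a .
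\end{equation}
Inserting (\ref{vec}) and then using (\ref{newt}), we obtain
\begin{align}
\sum_a(\bm p_a-m_a\dot{\bm y}_a)-\bm Z&=\tfrac12\sum_a\beta_a^2q_a^2\bm p_a-\sum_{a\ne b}m_a\beta_b\bm T_b(\bm y_a)\nonumber\\
&=\frac{\dd}{\dd t}\sum_a\tfrac12m_a\bm y_a\big[\beta q^2-U\big]_a ,
\end{align}
as required.

\section{A binary with zero total momentum}

\subsection{Reduced Hamiltonian}

Set $\bm p_1=-\bm p_2$, let $J$ be the angular momentum, and define
\begin{gather}
\frac1M=\frac{\beta_1}{m_1}+\frac{\beta_2}{m_2},\qquad f_a=\frac M{m_a},\qquad \nu=f_1f_2,\nonumber\\
p=\frac{|\bm p_1|}M,\qquad u=\frac{m_1m_2}{Mr},\qquad j=\frac J{m_1m_2},\qquad X=j^2u^2 .
\end{gather}
Then $E\equiv(H-m_1-m_2)/M=\frac12p^2-u+h_1+h_2$, where
\begin{align}
h_1&=a_1p^4+u(a_2p^2+a_3X)+a_4u^2,\nonumber\\
h_2&=d_1p^6+u(d_2p^4+d_3p^2X+d_4X^2)+u^2(d_5p^2+d_6X)+d_7u^3 .
\end{align}
Writing $\{f\}=f+(1\leftrightarrow2)$, we read off from (\ref{H})
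\begin{align}
a_1&=-\tfrac18\{\beta_1'f_1^3\},\qquad a_2=-\tfrac32\{\beta_1f_1^2\}-\nu(4\kappa-P_T),\nonumber\\
a_3&=\tfrac12\nu(\kappa-P_T+P_L),\qquad a_4=\tfrac12\{f_1\},\qquad d_1=\tfrac1{16}\{\beta_1''f_1^5\},\nonumber\\
d_2&=\{\tfrac58\beta_1'f_1^4+\nu f_1^2\rho_1^Tx_2\}-\tfrac94\nu^2\beta_1\beta_2,\nonumber\\
d_3&=\tfrac12\nu\{f_1^2(\rho_1^Lz_2-\rho_1^Tx_2)\}+\nu^2\beta_1\beta_2\big(\kappa+\tfrac34\eta\{z_1\}-\tfrac12Q_T\big),\nonumber\\
d_4&=-\tfrac38\nu^2\beta_1\beta_2(\kappa-Q_T+Q_L),\qquad d_5=\{b_0f_2^3+\nu(b_2f_1-b_4f_2)\},\nonumber\\
d_6&=\nu\{(b_1-b_2)f_1-(b_3-b_4)f_2\},\nonumber\\
d_7&=-\tfrac1{12}(2+\kappa)\{f_1^2\}-\tfrac14\nu\big(4+\kappa-2\eta\{z_1\}+Q_T+Q_L\big).
\end{align}

\subsection{Periastron advance and binding energy}

We use the radial action, following Damour and Sch\"afer \cite{DS1988}. Define
\begin{equation}
\overline f=\frac1{2\pi}\oint\frac{f\,\dd(1/u)}{\sqrt{2E+2u-j^2u^2}},
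\end{equation}
with $p^2$ replaced by $2(E+u)$ in $f$. Solving for the radial momentum to second order gives the radial action
\begin{equation}
I_r=-j+(-2E)^{-1/2}-\overline{h_1}-\overline{h_2}+\frac12\frac{\partial}{\partial E}\overline{h_1^2}.
\end{equation}
The integrals $\overline 1$ and $\overline u$ do not depend on $j$. The others follow from the Kepler ellipse:
\begin{gather}
\overline{u^2}=\frac1j,\qquad \overline{u^3}=\frac1{j^3},\qquad \overline{u^4}=\frac{3+2Ej^2}{2j^5},\nonumber\\
\overline{u^5}=\frac{5+6Ej^2}{2j^7},\qquad \overline{u^6}=\frac{35+60Ej^2+12E^2j^4}{8j^9}.
\end{gather}
The periastron advance per radial period is therefore
\begin{equation}
\frac{\Delta\Phi}{2\pi}=-\frac{\partial I_r}{\partial j}-1=\frac{\Phi_1+\Phi_2E}{j^2}+\frac{\Phi_3}{j^4}.\label{peri}
\end{equation}
With $g=4a_1+2a_2+a_4$ and $g'=8a_1+2a_2$, the coefficients are $\Phi_1=-(g+a_3)$ and
\begin{align}
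\Phi_2={}&g'^2+8a_1(g+a_3)+2g'a_3+\tfrac32a_3^2-(24d_1+8d_2+4d_3+3d_4+2d_5+d_6),\nonumber\\
\Phi_3={}&3gg'+\tfrac32g^2+\tfrac92g'a_3+9ga_3+\tfrac{45}4a_3^2\nonumber\\
&-\tfrac32(16d_1+8d_2+6d_3+5d_4+4d_5+3d_6+2d_7).
\end{align}

For a circular orbit we put $p^2=X$ and minimize over $u$. This gives $E=-1/(2j^2)+e_1/j^4+e_2/j^6$, where
\begin{equation}
e_1=\sum_{i=1}^4a_i,\qquad e_2=\sum_{i=1}^7d_i-\tfrac12(4a_1+3a_2+3a_3+2a_4)^2 .
\end{equation}
The orbital frequency $\Omega$ obeys $v^3\equiv m_1m_2\Omega/M=\dd E/\dd j$. Eliminating $j$,
\begin{equation}
E=-\tfrac12v^2\big(1+E_1v^2+E_2v^4\big),\qquad E_1=\tfrac23e_1,\qquad E_2=2e_2+\tfrac{16}3e_1^2 .\label{Ebind}
\end{equation}

\subsection{Vanishing sensitivities}

Take $c_{13}=0$, as indicated by the observed speed of gravitational waves \cite{GW170817}, and let the sensitivities vanish. Then $\bm w^T=0$, and (\ref{H2}) depends on the couplings only through $c_{14}$ and $c_L$. For $c_{14}\neq0$, these are equivalent to
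\begin{equation}
\alpha_1=-4c_{14},\qquad \alpha_2=\tfrac12c_{14}(v_L^{-2}-1),
\end{equation}
where $v_L^2=\kappa c_L/c_{14}$ is the squared speed of the spin-0 mode. Hence the 1PN parameters determine the 2PN motion of any number of such bodies.

For two bodies, $P_L=-\eta z_a=\alpha_2+\frac12c_{14}$ and $Q_L=\frac12c_{14}+2\alpha_2+\Lambda$, where $\Lambda\equiv2\alpha_2^2/c_{14}$. Equations (\ref{peri}) and (\ref{Ebind}) then have
\begin{align}
\Phi_1={}&3-\nu\big(4c_{14}+\tfrac12\alpha_2\big),\nonumber\\
\Phi_2={}&\tfrac{15}2-3\nu+\tfrac14c_{14}-\nu\big(\tfrac{105}4c_{14}+\tfrac{11}2\alpha_2+\tfrac12\Lambda\big)\nonumber\\
&+\nu^2\big(28c_{14}+\tfrac{19}2\alpha_2+\tfrac98\Lambda+16c_{14}^2+4c_{14}\alpha_2+\tfrac38\alpha_2^2\big),\nonumber\\
\Phi_3={}&\tfrac{105}4-\tfrac{15}2\nu+\tfrac58c_{14}-\nu\big(\tfrac{745}8c_{14}+27\alpha_2+\tfrac34\Lambda\big)\nonumber\\
&+\nu^2\big(36c_{14}+\tfrac{81}4\alpha_2+\tfrac{45}{16}\Lambda+72c_{14}^2+27c_{14}\alpha_2+\tfrac{45}{16}\alpha_2^2\big),\nonumber\\
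E_1={}&-\tfrac1{12}(9+\nu)+\tfrac13\nu(4c_{14}+\alpha_2),\nonumber\\
E_2={}&-\tfrac{27}8+\tfrac{19}8\nu-\tfrac1{24}\nu^2-\tfrac16c_{14}+\nu\big(\tfrac{95}6c_{14}+8\alpha_2\big)\nonumber\\
&-\nu^2\big[\tfrac{14}3c_{14}+\tfrac{25}6\alpha_2+\tfrac34\Lambda+\tfrac{11}{12}(4c_{14}+\alpha_2)^2\big].
\end{align}
The terms without $c_{14}$, $\alpha_2$ or $\Lambda$ are the GR values. Although $\Lambda$ contains $1/c_{14}$, it obeys $|\Lambda|\le|\alpha_2|$ whenever $v_L\ge1$.

\section{Conclusions}

We have obtained the conservative 2PN dynamics of nonspinning compact bodies in ae-theory. For $c_{13}=0$ it is given by (\ref{H2}), and for two bodies by (\ref{H})--(\ref{b4}). Equations (\ref{map1}) and (\ref{map2}) extend it to all four couplings. This supplies the order that was missing between the 1.5PN and 2.5PN terms of \cite{TW2025}. Those terms are written in different coordinates, so a transformation is needed before the two sets of equations are combined.

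Xie and Huang suggested that 2PN periastron advances could constrain the couplings further \cite{XH2008}. For $c_{13}=0$ and vanishing sensitivities, we find that they probe only the combinations $\alpha_1$ and $\alpha_2$ already present at 1PN order. The remaining coupling $c_1$ enters only together with sensitivities. For neutron stars and black holes the Hamiltonian also requires $\sigma'$ and $\sigma''$, which must come from solutions for a single moving body and are not computed here.

\appendix
\section{Integrals}

\subsection{Basic formulas}

For a symmetric traceless product $\hat n_L$ of $l$ unit vectors,
\begin{equation}
\Delta^{-1}(r^k\hat n_L)=\frac{r^{k+2}\hat n_L}{(k+2-l)(k+3+l)} .\label{rule}
\end{equation}
We need only $(k,l)=(-4,0)$, $(-4,2)$, $(-5,1)$, $(-3,1)$, $(-1,0)$ and $(1,0)$. None of these denominators vanishes, so the continuation in the dimension is regular. Integrals with a single center vanish.

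Using $\langle u_cf\rangle=-(\Delta^{-1}f)(\bm y_c)$, with one integration by parts in the second formula,
\begin{equation}
\langle u_2\,u_{1,i}u_{1,j}\rangle=\frac{n_in_j-\delta_{ij}}{4r^2},\qquad
\langle u_1\,u_{1,i}u_{2,j}\rangle=\frac{\delta_{ij}-2n_in_j}{2r^2}.\label{two}
\end{equation}
For three distinct bodies, Fock's identity $\Delta\ln(r_a+r_b+r_{ab})=u_au_b$ \cite{Fock} gives
\begin{equation}
\langle u_c\,u_{a,i}u_{b,j}\rangle=-\frac{\partial^2\ln(r_{ab}+r_{bc}+r_{ca})}{\partial y_a^i\,\partial y_b^j}.\label{three}
\end{equation}

\subsection{Cubic terms}

Let $\mathcal D_a=\bm p_a\cdot\nabla u_a$ and $\bm B_a=\nabla u_a\times\bm p_a$. Then
\begin{equation}
D=-\sum z_a\mathcal D_a,\qquad \dot U=-\sum\beta_a\mathcal D_a,\qquad \bm B=-\sum x_a\bm B_a ,
\end{equation}
so $\langle UD^2\rangle$, $\langle U\dot UD\rangle$ and $\langle U\bm B^2\rangle$ are contractions of (\ref{two}) and (\ref{three}).

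The term with $F_{ji}$ is built from
\begin{equation}
\mathcal J[\bm V]=\big\langle u_{c,i}V_{aj}(T_{bi,j}-T_{bj,i})\big\rangle,\qquad \bm V_a=\bm T_a\ \text{or}\ \bm L_a .
\end{equation}
It reduces to the same integrals through
\begin{align}
\mathcal J[\bm T]+\mathcal J[\bm L]&=-\big\langle u_a(\nabla u_c\times\bm p_a)\cdot\bm B_b\big\rangle,\\
2\mathcal J[\bm L]&=\langle u_c\mathcal D_a\mathcal D_b\rangle+(\xi_a\mathcal D_b)(\bm y_c)+\bm p_b\cdot(\xi_a\nabla u_c-u_c\nabla\xi_a)(\bm y_b).
\end{align}
The first identity follows from $\bm T_a+\bm L_a=\bm p_au_a$. For the second, integrate by parts and use $\Delta\bm T_b=-4\pi\bm p_b\delta_b-\nabla\mathcal D_b$, which gives
\begin{equation}
\mathcal J[\bm L]=(\xi_a\,\bm p_b\cdot\nabla u_c)(\bm y_b)+\langle\xi_a\nabla u_c\cdot\nabla\mathcal D_b\rangle .
\end{equation}
Then use $2\nabla u_c\cdot\nabla\mathcal D_b=\Delta(u_c\mathcal D_b)-\mathcal D_b\Delta u_c-u_c\Delta\mathcal D_b$ and $\Delta\xi_a=\mathcal D_a$.

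The part of $\Sigma_{ij}$ due to body $a$ is
\begin{equation}
\Sigma^a_{ij}=\frac{3\kappa}{2r_a^2}\big[n_ip_j+n_jp_i-(\delta_{ij}-n_in_j)\,\bm n\cdot\bm p\big]_a ,
\end{equation}
where now $\bm n=\bm n_a$. Its square is $9\kappa^2[\bm p_a^2+2(\bm n_a\cdot\bm p_a)^2]/(2r_a^4)$, to which (\ref{rule}) applies. For the cross term, integration by parts gives
\begin{equation}
\langle u_1\Sigma^1_{ij}\Sigma^2_{ij}\rangle=-\tfrac32\kappa^2\langle(4\bm T_2+3\bm L_2)\cdot\bm C\rangle,\qquad
\bm C=\frac{\bm p_1+(\bm n_1\cdot\bm p_1)\bm n_1}{r_1^4}.
\end{equation}
In units of $m_1m_2/r^2$, Eq.~(\ref{rule}) yields
\begin{align}
\langle(\bm T_2+\bm L_2)\cdot\bm C\rangle&=-\bm p_2\cdot\Delta^{-1}\bm C=-\tfrac34X_{12}-\tfrac12Y_{12},\nonumber\\
\langle\bm L_2\cdot\bm C\rangle&=-\bm p_2\cdot\nabla\Delta^{-2}\nabla\cdot\bm C=-\tfrac34(X_{12}-Y_{12}).
\end{align}
Table \ref{tab} lists the two-body values.

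\begin{table}[h]
\caption{\label{tab}Cubic integrals in units of $m_am_b/r^2$, with $X=X_{ab}$ and $Y=Y_{ab}$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$(c;a,b)$ & $(2;1,1)$ & $(1;2,1)$ & $(1;1,2)$\\ \hline
$\langle u_c\mathcal D_a\mathcal D_b\rangle$ & $-X/4$ & $(X-Y)/2$ & $(X-Y)/2$\\
$\langle u_c\bm B_a\cdot\bm B_b\rangle$ & $-(X+2Y)/4$ & $Y$ & $Y$\\
$\mathcal J[\bm T]$ & $(X-6Y)/8$ & $3Y/4$ & $-Y/2$\\
$\mathcal J[\bm L]$ & $-(X+2Y)/8$ & $(X-Y)/4$ & $-Y/2$\\
$\langle u_c\Sigma^a_{ij}\Sigma^b_{ij}\rangle/\kappa^2$ & $-9(2X+Y)/4$ & $(27X+33Y)/8$ & $(27X+33Y)/8$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Terms with time derivatives}

From $\langle u_au_b\rangle=-r_{ab}/2$ and $\Delta r^3=12r$,
\begin{equation}
\langle\bm L_a\cdot\bm L_b\rangle=-\tfrac1{24}p_{ai}p_{bj}\partial_i\partial_jr_{ab}^3,\qquad
\langle\bm T_a\cdot\bm T_b\rangle=-\tfrac12r_{ab}\,\bm p_a\cdot\bm p_b-\langle\bm L_a\cdot\bm L_b\rangle .
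\end{equation}
We apply one time derivative to the variables of each body and use (\ref{newt}). For two bodies,
\begin{align}
\langle\dot{\bm L}_1\cdot\dot{\bm L}_2\rangle={}&\frac{m_1m_2\beta_1\beta_2}{8r}(2X_{12}^2+X_{11}X_{22})
-\Big\{\frac{m_1^2m_2\beta_1}{8r^2}(X_{11}+2Y_{11})\Big\}+\frac{m_1^2m_2^2}{4r^3},\\
\langle\dot{\bm T}_1\cdot\dot{\bm T}_2\rangle={}&\frac{m_1m_2\beta_1\beta_2}{8r}(2X_{12}^2+4X_{12}Y_{12}-X_{11}X_{22})\nonumber\\
&+\Big\{\frac{m_1^2m_2\beta_1}{8r^2}(X_{11}-2Y_{11})\Big\}+\frac{m_1^2m_2^2}{4r^3}.
\end{align}
These enter $H_2$ with coefficients $-Q_L$ and $-Q_T$. Similarly,
\begin{equation}
\dot\xi(\bm y_2)=\frac{z_1m_1}{2r}\Big(\beta_1X_{11}-\frac{m_2}r\Big).
\end{equation}

\subsection{The transverse-traceless term}

The kinetic stress of body $a$ generates the field known from GR \cite{SJ2018}, multiplied by $\kappa\beta_a$:
\begin{align}
h^a_{ij}=\frac{\kappa m_a\beta_a}{4r_a}\Big[&\big(q^2-5(\bm n\cdot\bm q)^2\big)\delta_{ij}+2q_iq_j\nonumber\\
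&+\big(3(\bm n\cdot\bm q)^2-5q^2\big)n_in_j+6(\bm n\cdot\bm q)(n_iq_j+n_jq_i)\Big]_a .
\end{align}
The part of (\ref{HTT}) quartic in the momenta is $-\frac12m_2\beta_2q_{2i}q_{2j}h^1_{ij}(\bm y_2)$.

A spherically symmetric tensor has no TT part, so only the cross term of $U_{,i}U_{,j}$ contributes to the rest. The part quadratic in $\bm q_1$ is therefore $-m_1m_2\langle h^1_{ij}u_{1,i}u_{2,j}\rangle$. It is evaluated by parts, using (\ref{rule}) and
\begin{equation}
h^1_{ij}u_{1,ij}=3\kappa m_1\beta_1\big[3(\bm n_1\cdot\bm q_1)^2-q_1^2\big]/r_1^4 .
\end{equation}

The static part is $\kappa$ times a finite integral of GR, which we take from the literature. The coefficient of $m_1^2m_2^2/r^3$ in the ADM Hamiltonian is $-\frac54$ \cite{DS1988,SJ2018}. In the GR limit the other terms of (\ref{H2}) supply $-\frac34$, so this integral equals $-\frac12m_1^2m_2^2/r^3$. Altogether,
\begin{equation}
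H_{TT}=\kappa\Big[-\frac{m_1m_2\beta_1\beta_2}{8r}\mathcal W+\Big\{\frac{3m_1^2m_2\beta_1}{4r^2}(2Y_{11}-X_{11})\Big\}-\frac{m_1^2m_2^2}{2r^3}\Big].
\end{equation}

\subsection{Assembly of $\mathcal B$}

The terms of (\ref{H2}) contribute as follows to the coefficient of $m_1^2m_2/r^2$:
\begin{align*}
U^2q^2,\ \lambda\lambda,\ \mu\mu:\quad&\tfrac14(9+\kappa)\beta_2q_2^2+\tfrac12(3-\kappa)\beta_1q_1^2,\\
H_{TT}:\quad&\tfrac34\kappa\beta_1(2Y_{11}-X_{11}),\\
U\Sigma^2:\quad&\tfrac34\kappa(6X_{11}+3Y_{11}-9X_{12}-11Y_{12}),\\
\mathcal V:\quad&\tfrac32(P_T+P_L)X_{12}+3P_TY_{12}+\tfrac18(\eta-s_2)x_1^2(X_{11}+4Y_{11})\\
&-\tfrac18\ell_2z_1(2x_1+z_1/\kappa)X_{11}-\tfrac18c_{14}x_1(7X_{11}+16Y_{11}),\\
UD^2,\ U\bm B^2:\quad&\tfrac14\ell_1z_1X_{11}-P_L(X_{12}-Y_{12})+\tfrac14s_1x_1(X_{11}+2Y_{11})-2P_TY_{12},\\
F_{ji}:\quad&\tfrac18(\omega_1-2c_{14})x_1(X_{11}-6Y_{11})-\tfrac18(\omega_1z_1-\tfrac32c_{14}x_1)(X_{11}+2Y_{11})\\
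&+\tfrac14(\omega_1z_2-\tfrac32c_{14}x_1)(X_{12}-Y_{12})\\
&+\big(\tfrac14\omega_1x_2-\tfrac12\omega_2z_1-\tfrac32c_{14}x_1+\tfrac74c_{14}x_2\big)Y_{12},\\
\mu\dot\xi:\quad&-\tfrac12\eta\beta_1z_1X_{11}-\tfrac34\eta\beta_1z_2q_1^2,\\
U\dot UD:\quad&-\tfrac14\eta\beta_1z_1X_{11}+\tfrac12\eta(\beta_1z_2+\beta_2z_1)(X_{12}-Y_{12}),\\
\dot{\bm w}^2:\quad&\tfrac18\beta_1\big[Q_L(X_{11}+2Y_{11})-Q_T(X_{11}-2Y_{11})\big].
\end{align*}
With $\omega_1x_2=Q_T-P_T$ and $q_1^2=X_{11}+Y_{11}$, their sum gives $b_0,\dots,b_4$. The coefficients $\mathcal A_2$ and $\mathcal C$ collect the terms of order $1/r$ and $1/r^3$ from the first two lines of (\ref{H2}) and from $\dot{\bm w}^2$.

\end{document}
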